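\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The Hammer--Son threshold law for any number of resonant fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger operator $H$ of $N\ge3$ spin-$1/2$ fermions in three dimensions. The pair potential has finite range and a zero energy resonance, and a short-range three-body force is allowed. The system is assumed to have neither negative spectrum nor a virtual level beyond that of the pairs. We prove that the spectral density of a generic localized state is asymptotic to $cE^{\mathcal E-5/2}$ as $E\searrow0$. Here $\mathcal E$ is the ground state energy of $N$ fermions with resonant zero-range interaction in a harmonic trap of unit frequency. This law was predicted by Hammer and Son from nonrelativistic conformal field theory. The constant $c$ is expressed through zero energy solutions of $H$. The other powers that occur for localized states correspond exactly to the excited levels in the trap.
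\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Close to a threshold, the energy dependence of a reaction rate is decided by the motion of the fragments at large distances. Wigner \cite{wigner} found that for two fragments this leads to power laws whose exponents do not depend on the reaction mechanism. Mathematically, one takes a localized state $f$ and asks how its spectral density $S_f(E)=(f,\delta(H-E)f)$ behaves as $E\searrow0$. For two particles in $\R^3$ with a short-range force the generic answer is $E^{1/2}$. A zero energy resonance changes it to $E^{-1/2}$. Both statements follow from the resolvent expansions of Jensen and Kato \cite{jk}, which contain only integer and half-integer powers.

Neutrons are very close to such a resonance, and cold fermionic atoms can be tuned to one. For $N$ resonant spin-$1/2$ fermions Hammer and Son \cite{hs} predicted the law
\begin{equation}\label{law}
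S_f(E)\sim c\,E^{\mathcal E-5/2},
\end{equation}
where $\mathcal E$ is the ground state energy of the same particles, with zero-range interaction, in a harmonic trap of unit frequency. The exact solution of the trapped three-body problem \cite{tan,wc3} gives the exponent $1.7727\ldots$, in place of the value $3$ for three free neutrons. For four neutrons the numerical value is $2.5$--$2.6$. The argument in \cite{hs} replaces the particles by a conformal field theory and applies the state--operator correspondence of Nishida and Son \cite{ns}; see also Tan \cite{tan} and Werner and Castin \cite{wc}. Hyperspherical and effective field theory computations support the prediction \cite{hg,backert}. Our purpose is to derive it from the Schr\"odinger equation with a fixed potential of finite range.

Low-energy expansions of $N$-body resolvents have been developed at two-cluster thresholds, see Skibsted and Wang \cite{sw}. In (\ref{law}) the threshold is that of total breakup, and the pairs are critical there. The results of Barth, Bitter and Vugalter \cite{bbv} on this threshold concern zero energy states and the number of eigenvalues, and they exclude resonant pairs. For the zero-range model, stability was proved for $n+1$ and $2+2$ fermions in \cite{cdfmt,ms1,ms2}. Goto \cite{goto} has recently proved it for all particle numbers at equal masses. These results do not address the spectral density of a short-range operator, and we know of no earlier proof of (\ref{law}) for any $N\ge3$.

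We now fix the notation. Scalar products are antilinear in the first argument. The letters $c,C$ denote positive constants, which may depend on $N$ and on the potentials. Let $N=N_++N_-\ge3$, where $N_\pm\ge1$ count the particles of each spin, and let
\[
\X=\Bigl\{X=(x_1,\dots,x_N)\in\R^{3N}:\ \sum x_i=0\Bigr\},\qquad D=\dim\X=3N-3 .
\]
Functions on $\X$ are identified with translation invariant functions on $\R^{3N}$. The space $\cH\subset L^2(\X)$ consists of the functions antisymmetric in the first $N_+$ and in the last $N_-$ variables. For a pair $\alpha=\{i,j\}$ we write $r_\alpha=r_{ij}=x_i-x_j$, and we put
\[
\rho_{ijk}^2=|r_{ij}|^2+|r_{ik}|^2+|r_{jk}|^2,\qquad
\rho=\Bigl(\sum_{i<j<k}\rho_{ijk}^{-2}\Bigr)^{-1/2},\qquad \Omega=\{\rho>0\}.
\]
Then $\rho\le\min\rho_{ijk}\le C\rho$, $|\nabla\rho|\le C$ and $|\nabla^2\rho|\le C/\rho$.

The Hamiltonian on $\cH$ is
\begin{equation}\label{ham}
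H=-\Delta+\sum_\alpha v(r_\alpha)+W,\qquad W=\sum_{i<j<k}w(x_i,x_j,x_k).
\end{equation}
The function $w$ is real, symmetric, translation invariant and of Schwartz class in the relative coordinates. The pair potential $v$ is real, smooth, radial and supported in the unit ball. Neither potential needs to have a fixed sign. The resonance condition is that there is a radial function $u>0$ with
\begin{equation}\label{res}
-2\Delta u+vu=0,\qquad u(r)=|r|^{-1}\quad\text{for }|r|\ge1 .
\end{equation}
We call $H$ \emph{strictly unbound} if a weak additional three-body attraction produces no binding:
\begin{equation}\label{hyp}
H\ge\varepsilon P\quad\text{for some }\varepsilon>0,\qquad P=\sum_{i<j<k}e^{-\rho_{ijk}^2}.
\end{equation}
This plays the role of the assumption in \cite{hs} that no multineutron state lies close to the threshold. By Theorem~\ref{th:2} below, it fails only for systems that bind or are on the verge of binding.

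It remains to define the zero-range model. Call $\chi\in C^\infty(\Omega)$ \emph{admissible} if $(\nabla_i-\nabla_j)\chi=0$ on $\{x_i=x_j\}$ for every pair. Smooth functions that are symmetric in all particles are admissible. Let
\[
\cD=\Bigl\{\varphi\prod_\alpha|r_\alpha|^{-1}:\ \varphi\in C_c^\infty(\Omega)\text{ admissible}\Bigr\}.
\]
These functions satisfy the Bethe--Peierls condition with infinite scattering length. Their Laplacian, computed pointwise away from the collision planes, is square integrable. On $\cD\cap\cH$ this operator $-\Delta$ is symmetric and nonnegative, see (\ref{ims}) and Theorem~\ref{th:5}. We denote its Friedrichs extension by $H_0$. The form sum
\[
H_{\rm trap}=H_0+\tfrac14|X|^2
\]
describes the internal motion in a trap of unit frequency. Its spectrum is discrete, see Sec.~\ref{sec:3}. Let $\gamma_0>0$ be its lowest eigenvalue and $m_0$ the multiplicity of $\gamma_0$. The center of mass has energy $3/2$, so $\mathcal E=\gamma_0+3/2$ and the exponent in (\ref{law}) is $\gamma_0-1$.

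Section~\ref{sec:2} deduces the threshold law from two results, on the heat flow (Sec.~\ref{sec:3}) and on the zero-range limit (Sec.~\ref{sec:4}). Both rest on the Hardy inequality of Sec.~\ref{sec:5}.

\section{Main Result}\label{sec:2}

Put $\omega=e^{-|X|^2/8}$ and let $\cG=\omega\cH$, with norm $\|f/\omega\|$. This space contains all compactly supported states.

\begin{theorem}\label{th:1}
Let $H$ be strictly unbound. There is $E_0>0$ such that the spectral measure of every $f\in\cG$ has a continuous density $S_f$ on $(0,E_0)$, with the following properties.

(A) There are linearly independent solutions $\Phi_1,\dots,\Phi_{m_0}$ of $H\Phi=0$, with $\omega\Phi_j\in\cH$, such that for all $f\in\cG$
\begin{equation}\label{main}
\lim_{E\searrow0}E^{1-\gamma_0}S_f(E)=\sum_{j=1}^{m_0}|(\Phi_j,f)|^2 .
\end{equation}

(B) For each $f\in\cG$, either $S_f(E)=O(E^k)$ for every $k$, or
\[
S_f(E)=c_fE^{\gamma-1}(1+o(1))
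\]
with $c_f>0$ and an eigenvalue $\gamma$ of $H_{\rm trap}$. Every eigenvalue occurs for some $f\in C_c^\infty(\X)\cap\cH$.
\end{theorem}

We add four comments. 1) By (A), the law (\ref{law}) holds with $c>0$ for all $f$ outside a closed subspace of codimension $m_0$. 2) The set of exponents is independent of $v$ and $w$. Part (B) is thus a form of the state--operator correspondence for short-range forces. 3) If $w$ is $O(3)$ invariant, the theorem holds in each sector of fixed angular momentum and parity, with the spectrum of $H_{\rm trap}$ in that sector. Indeed, all operators in the proof below and in Sec.~\ref{sec:3} preserve the sector. 4) The scattering length is exactly infinite here, so the energy window considered in \cite{hs} extends down to zero. We do not discuss the reaction theory that relates $S_f$ to a cross section.

Let $(\cU_af)(X)=a^{D/2}f(aX)$. For $b>0$ define $H_b=b^{-2}\cU_{1/b}H\cU_{1/b}^{-1}$. This is the operator (\ref{ham}) with the potentials $v_b=b^{-2}v(\cdot/b)$ and $W_b=b^{-2}W(\cdot/b)$. For $f\in\cG$ set
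\begin{equation}\label{fn}
b_n=2^{-n/2},\qquad f_n=\cU_{1/b_n}e^{-(2^n-1)H}f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:1}]
We use Theorems~\ref{th:3} and \ref{th:4}. Suppose that $2^{n\gamma/2}f_n$ converges in $\cG$ to an element $\psi$ of the space $\cN_\gamma$ in Theorem~\ref{th:3}. For $\gamma=\gamma_0$ this holds for every $f$. Let $\mu_f$ be the spectral measure of $f$ for $H$, and $\nu_n$ that of $2^{n\gamma/2}f_n$ for $H_{b_n}$. For bounded Borel functions $F$,
\[
\int F\,d\nu_n=2^{n\gamma}\int F(2^nE)\,e^{-2(2^n-1)E}\,d\mu_f(E).
\]
By Theorem~\ref{th:4}(b), the measures $\nu_n$ with $n\ge n_1$ have uniformly bounded and equicontinuous densities on $[1/2,4]$. Hence $\mu_f$ has a continuous density on $(0,2^{-n_1})$, and the density of $\nu_n$ is
\begin{equation}\label{sn}
s_n(y)=2^{n(\gamma-1)}e^{-2(1-2^{-n})y}S_f(2^{-n}y).
\end{equation}
By Theorem~\ref{th:4}(a), $\nu_n$ converges weakly to the spectral measure $\nu$ of $\psi$ for $H_0$. Theorem~\ref{th:3}(a) gives the Laplace transform of $\nu$, from which
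\[
d\nu=\frac{2^\gamma\|\psi\|^2}{\Gamma(\gamma)}\,y^{\gamma-1}e^{-2y}\,dy .
\]
By the Arzel\`a--Ascoli theorem, $s_n$ converges to this density uniformly on $[1,2]$. Every small $E$ has the form $2^{-n}y$ with $y\in[1,2]$. Therefore (\ref{sn}) yields
\begin{equation}\label{lim}
\lim_{E\searrow0}E^{1-\gamma}S_f(E)=2^\gamma\|\psi\|^2/\Gamma(\gamma).
\end{equation}
Together with Theorem~\ref{th:3}(c) this proves (B).

For $\gamma=\gamma_0$ the map $f\mapsto\psi$ is bounded, linear and of rank $m_0$, by Theorem~\ref{th:3}(b). The right side of (\ref{lim}) is therefore a sum of the squared moduli of $m_0$ independent bounded functionals on $\cG$. They have the form $(\Phi_j,f)$ with $\omega\Phi_j\in\cH$. For $\zeta\in C_c^\infty\cap\cH$ we have $S_{H\zeta}(E)=E^2S_\zeta(E)$. Thus (\ref{main}) gives $(\Phi_j,H\zeta)=0$, which means that $H\Phi_j=0$.
\end{proof}

\begin{remark}
One cannot obtain (\ref{main}) by rescaling once and replacing $H_b$ with $H_0$. The part of $f$ with energy below $b^2$ has norm $O(b^{\gamma_0})$, which is much smaller than the error bound $b^\delta$ for this replacement. In (\ref{fn}) we pass through the scales one at a time. The error at each step is then relative to the part of the state that has survived, and these errors are summable.
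\end{remark}

The next result shows that Theorem~\ref{th:1} can be applied for every $N_\pm$ and every resonant $v$.

\begin{theorem}\label{th:2}
Let $H$ be any operator (\ref{ham}) satisfying (\ref{res}). There is $\lambda_c\in\R$ such that $H+\lambda P$ has negative spectrum for $\lambda<\lambda_c$ and is strictly unbound for $\lambda>\lambda_c$.
\end{theorem}

\begin{proof}
The function $P$ has a positive lower bound on every set $\{\rho\le R\}$. By Lemma~\ref{l:ext}, $H+\lambda P\ge0$ for large $\lambda$. Any fixed trial function shows that this fails for very negative $\lambda$. So it holds exactly on an interval $[\lambda_c,\infty)$, and there $H+\lambda P\ge(\lambda-\lambda_c)P$.
\end{proof}

\section{Asymptotics of the Heat Flow}\label{sec:3}

The trap appears when the heat equation is written in self-similar variables. For this method see Escobedo and Kavian \cite{ek} and Krej\v ci\v r\'\i k and Zuazua \cite{kz}.

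Let $L=H_0+|X|^2/16$. By scaling, $L$ is unitarily equivalent to $H_{\rm trap}/2$. By Theorems~\ref{th:2} and \ref{th:4}(a), $1_{\{|X|<R\}}(H_0+1)^{-1}$ is a norm limit of compact operators. Hence $L$ has compact resolvent. The dimension of the space
\[
\cN_\gamma=\omega\ker(L-\gamma/2)\subset\cG
\]
is the multiplicity of $\gamma$ in the spectrum of $H_{\rm trap}$.

\begin{theorem}\label{th:3}
Let $H$ be strictly unbound and let $f_n$ be given by (\ref{fn}). All limits below are taken in $\cG$.

(a) If $\psi\in\cN_\gamma$, then $\|e^{-tH_0}\psi\|^2=(1+t)^{-\gamma}\|\psi\|^2$.

(b) The limit of $2^{n\gamma_0/2}f_n$ exists for all $f\in\cG$ and defines a bounded linear map of $\cG$ onto $\cN_{\gamma_0}$.

(c) For each $f\in\cG$, either $2^{n\gamma/2}f_n\to0$ for all $\gamma$, or for some $\gamma$ this sequence tends to a nonzero element of $\cN_\gamma$. Every element of $\cN_\gamma$ is the limit of $2^{n\gamma/2}f_n$ for some $f\in C_c^\infty\cap\cH$.
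\end{theorem}

\begin{proof}
Let $L\phi=\lambda\phi$ with $\lambda=\gamma/2$, and let $\psi=\omega\phi$. Then $\psi$ lies in the form domain of $H_0$, see Sec.~\ref{sec:4}. Denote the form by $Q_0$ and put $\cA=X\cdot\nabla+D/2$, so that $\cU_{e^s}=e^{s\cA}$. For $\zeta\in\cD\cap\cH$ we have
\[
-\omega\Delta\zeta=L(\omega\zeta)-\tfrac12\omega\cA\zeta,\qquad\text{hence}\qquad
Q_0(\zeta,\psi)=(\lambda\zeta-\tfrac12\cA\zeta,\psi).
\]
The space $\cD$ is invariant under dilations, and $Q_0[\cU_a\zeta]=a^2Q_0[\zeta]$. It follows that $\psi(t)=t^{-\lambda}\cU_{1/\sqrt t}\psi$ satisfies $\partial_t(\zeta,\psi(t))=-Q_0(\zeta,\psi(t))$. After integration in $t$, this identity extends to all $\zeta$ in the form domain. Taking $\zeta$ in bounded spectral subspaces of $H_0$, we find
\begin{equation}\label{self}
e^{-(t-1)H_0}\psi=t^{-\gamma/2}\cU_{1/\sqrt t}\psi\qquad(t\ge1).
\end{equation}
This proves (a).

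The vectors $g_n=f_n/\omega$ obey $g_{n+1}=T_ng_n$, where
\[
T_n=\cU_{\sqrt2}\,\omega^{-1/2}e^{-H_{b_n}}\omega .
\]
Define $T$ in the same way with $H_0$. We need the Gaussian bound
\begin{equation}\label{gauss}
\bigl\|e^{a(t)|X|^2}e^{-tH_b}e^{-a(0)|X|^2}\bigr\|\le1,\qquad \frac1{a(t)}=\frac1{a(0)}+4t,\quad a(0)>0,\quad b\ge0.
\end{equation}
It follows by the usual weighted energy argument \cite{davies}. The function $\theta_R=|X|^2/(1+|X|^2/R)$ is bounded and symmetric, and $|\nabla\theta_R|^2\le4\theta_R$. Let $y(t)$ solve $y'=-H_by$. From $H_b\ge0$ and the localization formula (\ref{loc}),
\[
\partial_t\|e^{a\theta_R}y\|^2\le2\int(a'+4a^2)\,\theta_R\,|e^{a\theta_R}y|^2=0 .
\]
Letting $R\to\infty$ gives (\ref{gauss}).

In particular, $T_n$ and $T$ are bounded, and (\ref{self}) with $t=2$ shows that $T=2^{-L}$. Now consider
\[
\omega^{-z/2}(e^{-H_b}-e^{-H_0})\,\omega^{z},\qquad 0\le\re z\le2 .
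\]
For $\re z=2$ its norm is at most $2$, by (\ref{gauss}) with $a(0)=1/4$. For $\re z=0$ its norm is $O(b^\delta)$. This follows from Theorem~\ref{th:4}(a) and the inequality
\begin{equation}\label{cauchy}
\|e^{-A}-e^{-B}\|\le C\|(A+1)^{-1}-(B+1)^{-1}\|\qquad(A,B\ge0),
\end{equation}
which is a consequence of Cauchy's formula. The three lines theorem, applied to matrix elements between compactly supported functions, gives $\|T_n-T\|\le Cb_n^{\delta/2}$.

Next we show that $T_n$ has dense range. Let $b>0$, and let $\zeta\in C_c^\infty\cap\cH$ be supported in $\{|X|\le k_0\}$. For $\re z>0$ we have $e^{-zH_b}=(4\pi z)^{-1/2}\int e^{-s^2/4z}\cos(s\sqrt{H_b})\,ds$. Finite propagation speed for the wave equation then gives
\[
\|1_{\{|X|\ge k_0+k\}}e^{-zH_b}\zeta\|\le\frac{\|\zeta\|}{|4\pi z|^{1/2}}\int_{|s|\ge k}e^{-s^2\re(1/4z)}\,ds .
\]
Thus for $h\in\cH$ the function $(h,\omega^{-1/2}e^{-zH_b}\zeta)$ is analytic in the disc $\re(1/z)>1/4$. It tends to $(h,\omega^{-1/2}\zeta)$ as $z\searrow0$. Suppose that $h$ is orthogonal to the range of $\omega^{-1/2}e^{-H_b}\omega$. Since $H_b^k\zeta\in\cG$ for all $k\ge0$, this function vanishes to infinite order at $z=1$. Hence $(h,\omega^{-1/2}\zeta)=0$ for all $\zeta$, and $h=0$.

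Parts (b) and (c) now follow from Lemma~\ref{l:rec} with $r=2^{-\gamma/2}$ and $\mathcal C=C_c^\infty\cap\cH$.
\end{proof}

The lemma is a discrete Levinson theorem, compare \cite{bl}. We include the proof because our operators are not invertible.

\begin{lemma}\label{l:rec}
Let $T\ge0$ be compact and nonzero. Let $T_n$ be bounded operators with dense range such that $\|T_n-T\|\le Cq^n$, where $0<q<1$. For a vector $g$ put $g_0=g$ and $g_{n+1}=T_ng_n$.

(i) If $r>0$ and $\limsup\|g_n\|^{1/n}\le r$, then $\Lambda_rg=\lim r^{-n}g_n$ exists and lies in $\ker(T-r)$. If the upper limit equals $r$, then $\Lambda_rg\ne0$.

(ii) For $r=\|T\|$ the map $\Lambda_r$ is everywhere defined and bounded.

(iii) If $\mathcal C$ is a dense subspace, every element of $\ker(T-r)$, $r>0$, equals $\Lambda_rg$ for some $g\in\mathcal C$.
\end{lemma}

\begin{proof}
Write $V_n=T_n-T$. Choose $qr<s'<s<r$ so that $T$ has no spectrum in $[s,r)$. Let $\Pi=1_{[r,\infty)}(T)$, and let $\mathcal L$ be the range of $1_{[0,r]}(T)$. Under the assumption of (i) we have $V_ng_n=O(s'^n)$. Variation of constants gives, for $n\ge n_0$ and a suitable vector $h$,
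\begin{equation}\label{lp}
g_n=T^{n-n_0}h+\sum_{k=n_0}^{n-1}T^{n-1-k}(1-\Pi)V_kg_k-\sum_{k\ge n}T^{n-1-k}\Pi V_kg_k .
\end{equation}
Both sums are $O(s^n)$, so the assumption forces $h\in\mathcal L$. Hence $g_n=r^{n-n_0}1_{\{r\}}(T)h+O(s^n)$, which proves (i). Part (ii) follows from $\|g_n\|\le\prod_{k<n}(\|T\|+Cq^k)\|g\|$.

For (iii), regard (\ref{lp}) as an equation for a sequence with finite norm $\sup_{n\ge n_0}r^{n_0-n}\|g_n\|$. The two sums define an operator of norm $O(q^{n_0})$. For large $n_0$, each $h\in\mathcal L$ thus determines a solution, and this solution satisfies $g_{n+1}=T_ng_n$. Its initial value is $g_{n_0}=(1+B)h$, where $B$ is linear and $\|B\|<1$. Extend $B$ by zero on $\mathcal L^\perp$. The subspace $(1+B)^{-1}T_{n_0-1}\cdots T_0\,\mathcal C$ is dense. Since $\mathcal L$ is closed and has finite codimension, the intersection of this subspace with $\mathcal L$ is dense in $\mathcal L$. The intersection therefore projects onto the whole finite-dimensional space $\ker(T-r)$.
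\end{proof}

\section{Estimates in the Zero-Range Limit}\label{sec:4}

Write $\langle X\rangle=(1+|X|^2)^{1/2}$. This section establishes the following result.

\begin{theorem}\label{th:4}
Let $H$ be strictly unbound, and put $R_b=(H_b+1)^{-1}$.

(a) There is $\delta>0$ such that $\|R_b-R_0\|\le Cb^\delta$.

(b) There is $n_1$ such that, for $n\ge n_1$ and $\|\langle X\rangle f\|\le1$, the spectral measure of $f\in\cH$ for $H_{b_n}$ has a density on $[1/2,4]$. These densities form a uniformly bounded and equicontinuous family.
\end{theorem}

Away from triple collisions the system looks locally like a collection of independent pairs. We first make this precise. No symmetry is imposed on functions until Lemma~\ref{l:comp}, and all constants are independent of $b\ge0$.

For $b>0$ let $u_b=b^{-1}u(\cdot/b)$ and $\cD_b=C_c^\infty(\Omega)$. Let also $u_0=|r|^{-1}$, $v_0=0$ and $\cD_0=\cD$. On $\cD_b$ define
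\[
Q_b(\phi,\psi)=\Bigl(\phi,\bigl(-\Delta+\textstyle\sum_\alpha v_b(r_\alpha)\bigr)\psi\Bigr).
\]
A \emph{matching} $\pi$ is a possibly empty set of disjoint pairs. We use the ground state representation, which for point interactions goes back to \cite{ahs}. Put
\[
U_b^\pi=\prod_{\alpha\in\pi}u_b(r_\alpha),\qquad Q_b^\pi[\psi]=\int(U_b^\pi)^2\,|\nabla(\psi/U_b^\pi)|^2 .
\]
Let $H_b^\pi$ be the operator of the closure of this form from $U_b^\pi C_c^\infty(\X)$. It is the tensor sum of a free Laplacian and of two-body operators $h_b$ in the variables $r_\alpha$, $\alpha\in\pi$. Here $h_b=-2\Delta+v_b$ for $b>0$. The operator $h_0$ equals $-2\Delta$ in the partial waves $\ell\ge1$. In the $s$-wave it acts on $|r|\psi$ as $-2d^2/dr^2$ with the Neumann condition.

For $b>0$ put $\cD_b^\pi=C_c^\infty(\X)$. Let $\cD_0^\pi$ consist of the functions $U_0^\pi a$ with $a\in C_c^\infty(\X)$ and $\nabla_{r_\alpha}a=0$ on $\{r_\alpha=0\}$ for $\alpha\in\pi$. This is a form core. Indeed, in an arbitrary $a$ one can replace $r_\alpha$ by $\vartheta(|r_\alpha|/\epsilon)r_\alpha$, where $\vartheta=0$ near $0$ and $\vartheta=1$ on $[1,\infty)$, and the gradients stay bounded as $\epsilon\to0$. On $\cD_0^\pi$ we have $Q_0^\pi(\phi,\psi)=(\phi,-\Delta\psi)$, since the boundary terms on $\{|r_\alpha|=\epsilon\}$ in Green's formula vanish in the limit.

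\begin{lemma}\label{l:two}
$\|(H_b^\pi+1)^{-1}-(H_0^\pi+1)^{-1}\|\le Cb^{1/2}$.
\end{lemma}

\begin{proof}
We first treat $h_b$, and may assume that $b$ is small. On the waves $\ell\ge1$ the centrifugal term gives $h_b\ge4|r|^{-2}\ge c|v_b|$. Hence $|v_b|^{1/2}(h_b+1)^{-1}$ is uniformly bounded there. Since also
\[
\||v_b|^{1/2}(1-2\Delta)^{-1}\|\le C\|v_b\|_1^{1/2}\le Cb^{1/2},
\]
the resolvent identity gives the claim on these waves.

In the $s$-wave consider $-2y''+v_by+y=0$ and put $k=2^{-1/2}$. Rescale $[0,b]$ to $[0,1]$ and use (\ref{res}). This gives a regular solution that is uniformly bounded on $[0,b]$, with $y(b)=1+O(b^2)$ and $y'(b)=O(b)$. For $r\ge b$ it equals $a_+e^{kr}+a_-e^{-kr}$ with $a_\pm=1/2+O(b)$. The solution equal to $e^{-kr}$ for $r\ge b$ is also uniformly bounded on $[0,b]$. So the Green function differs from the Neumann one by $O(b)e^{-k(r+r')}$ if $r,r'\ge b$, and by $O(1)e^{-k(r+r')}$ otherwise. The Hilbert--Schmidt norm of the difference is $O(b^{1/2})$.

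By (\ref{cauchy}) and scaling, $\|e^{-th_b}-e^{-th_0}\|\le Cb^{1/2}t^{-1/4}$ for all $t>0$. This bound passes to tensor products of contractions. A Laplace transform in $t$ completes the proof.
\end{proof}

Choose smooth functions $\theta_1,\theta_2$ with $\theta_1^2+\theta_2^2=1$, $\theta_1=1$ on $[0,1/6]$ and $\theta_1=0$ on $[1/3,\infty)$. For any set $\pi$ of pairs put
\[
j_\pi=\prod_{\alpha\in\pi}\theta_1(|r_\alpha|/\rho)\prod_{\alpha\notin\pi}\theta_2(|r_\alpha|/\rho).
\]
Then $\sum j_\pi^2=1$ and $|\nabla^kj_\pi|\le C\rho^{-k}$ for $k\le2$. Only matchings contribute, because $|r_{ij}|,|r_{ik}|\le\rho/3$ would imply $\rho_{ijk}<\rho$. Each $j_\pi$ is admissible: it is symmetric in each pair of $\pi$, and on its support $|r_\alpha|\ge\rho/6$ for $\alpha\notin\pi$. The IMS formula \cite{cfks}, used pointwise away from the collision planes, gives on $\cD_b$
\begin{gather}
Q_b[\psi]=\sum_\pi Q_b^\pi[j_\pi\psi]+(\psi,Z_b\psi),\label{ims}\\
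Z_b=\sum_\pi\Bigl(j_\pi^2\sum_{\alpha\notin\pi}v_b(r_\alpha)-|\nabla j_\pi|^2\Bigr),\qquad |Z_b|\le C_1\rho^{-2}.\nonumber
\end{gather}
Let $\cQ_b$ be the completion of $\cD_b$ in the norm
\[
\|\psi\|_{(b)}^2=\sum_\pi Q_b^\pi[j_\pi\psi]+\|\psi/\rho\|^2+\|\psi\|^2 .
\]
This is a sum of closable forms, so $\cQ_b\subset L^2$. The form $Q_b$ extends continuously to $\cQ_b$. For $b>0$, Hardy's inequality in $\R^6$ shows that $\cQ_b=H^1(\X)$. By (\ref{ims}) and Theorem~\ref{th:5}, $\cQ_0\cap\cH$ is the form domain of $H_0$.

Let $\chi$ be real and admissible. If $\chi$ and $\nabla\chi$ are bounded, the Leibniz rule in (\ref{ims}) shows that $\chi$ acts boundedly on $\cQ_b$ and that
\begin{equation}\label{loc}
Q_b[\chi\psi]=\re Q_b(\chi^2\psi,\psi)+\|\psi\nabla\chi\|^2 .
\end{equation}
If $|\nabla\chi|+\rho|\nabla^2\chi|\le M$, then
\begin{equation}\label{comm}
\|\nabla\chi\cdot\nabla\psi\|+\|[\Delta,\chi]\psi\|\le CM\|\psi\|_{(b)} .
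\end{equation}
To see this, write
\[
j_\pi\nabla\psi=U_b^\pi\nabla(j_\pi\psi/U_b^\pi)+j_\pi\psi\nabla\ln U_b^\pi-\psi\nabla j_\pi .
\]
Admissibility and the mean value theorem give $|(\nabla_i-\nabla_j)\chi|\le CM|r_{ij}|/\rho$. Since $|\nabla\ln u_b(r)|\le C/|r|$, we get $|\nabla\chi\cdot\nabla\ln U_b^\pi|\le CM/\rho$, and (\ref{comm}) follows.

\begin{lemma}\label{l:comp}
Let $Y_b$, $0\le b\le1$, be real functions that are symmetric in all particles. Suppose that, uniformly in $b$,
\[
|Y_b|\le C(1+\rho^{-2}),\qquad|Y_b-Y_0|\le Cb\rho^{-3},\qquad Q_b+Y_b\ge c(1+\rho^{-2})\ \text{ on }\cQ_b\cap\cH .
\]
Then the operators $A_b$ on $\cH$ defined by $Q_b+Y_b$ satisfy $\|A_b^{-1}-A_0^{-1}\|\le Cb^\delta$ for some $\delta>0$.
\end{lemma}

\begin{proof}
By (\ref{ims}), the form $Q_b+Y_b$ is uniformly equivalent to $\|\cdot\|_{(b)}^2$. Let $f,g\in\cH$ be unit vectors, $\psi=A_b^{-1}f$ and $\phi=A_0^{-1}g$. Then $\|\psi\|_{(b)}+\|\phi\|_{(0)}\le C$.

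Apply (\ref{loc}) with $\chi=1+(\rho+\epsilon)^{-\kappa}$, where $0<\kappa\le1/2$. We have $|\nabla\chi|\le C\kappa\chi/\rho$ and $\chi^2\le C(1+\rho^{-1})$. Therefore
\[
c\|\chi\psi/\rho\|^2\le\re(\chi^2\psi,f)+\|\psi\nabla\chi\|^2\le C+C\kappa^2\|\chi\psi/\rho\|^2 .
\]
Fix a small $\kappa$ and let $\epsilon\to0$. The same argument applies to $\phi$, so
\begin{equation}\label{gain}
\|\rho^{-1-\kappa}\psi\|+\|\rho^{-1-\kappa}\phi\|\le C .
\end{equation}

For $6b\le\eta\le1$ put $\chi_*=\theta_1(\rho/6\eta)$ and $\chi_\pi=\theta_2(\rho/6\eta)j_\pi$. Their squares sum to one, and (\ref{comm}) holds for them with $M=C/\eta$. Let the index $k$ run over $*$ and all matchings. The operator $\sum\chi_k[\Delta,\chi_k]=\sum\chi_k\Delta\chi_k$ is multiplication by a real function. Hence
\[
(f,(A_b^{-1}-A_0^{-1})g)=(\psi,g)-(f,\phi)=\sum_kI_k,
\]
where
\[
I_k=(\chi_k\psi,\chi_kg-[\Delta,\chi_k]\phi)-(\chi_kf-[\Delta,\chi_k]\psi,\chi_k\phi).
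\]
On the support of $\chi_*$ we have $\rho\le2\eta$. So (\ref{gain}) and (\ref{comm}) give $|I_*|\le C\eta^{1+\kappa}\eta^{-1}$.

On the support of $\chi_\pi$ we have $\rho\ge\eta$, and $v_b(r_\alpha)=0$ for $\alpha\notin\pi$. For $\zeta\in\cD_b^\pi$ it follows that $\chi_\pi\zeta\in\cD_b$ and
\[
Q_b^\pi(\zeta,\chi_\pi\psi)=Q_b(\chi_\pi\zeta,\psi)-(\zeta,[\Delta,\chi_\pi]\psi).
\]
This identity is immediate for $\psi\in\cD_b$ and extends to $\cQ_b$ by continuity. The equation $A_b\psi=f$ may be tested with any element of $\cQ_b$, since the forms are permutation invariant. As $\cD_b^\pi$ is a form core, we obtain $\chi_\pi\psi\in D(H_b^\pi)$ and
\[
(H_b^\pi+Y_b)\chi_\pi\psi=\chi_\pi f-[\Delta,\chi_\pi]\psi,\qquad\|(H_b^\pi+1)\chi_\pi\psi\|\le C/\eta .
\]
The same holds for $\phi$ with $b=0$. Consequently
\begin{align*}
I_\pi={}&\Bigl((H_b^\pi+1)\chi_\pi\psi,\bigl[(H_b^\pi+1)^{-1}-(H_0^\pi+1)^{-1}\bigr](H_0^\pi+1)\chi_\pi\phi\Bigr)\\
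&+(\chi_\pi\psi,(Y_0-Y_b)\chi_\pi\phi).
\end{align*}
Lemma~\ref{l:two} gives $|I_\pi|\le Cb^{1/2}\eta^{-2}+Cb\eta^{-1}$. For small $b$ we choose $\eta=b^{1/8}$.
\end{proof}

The first use of this lemma is to transfer the Hardy inequality from zero range to finite range. Condition (\ref{hyp}) is not needed for this.

\begin{lemma}\label{l:ext}
For any operator (\ref{ham}) satisfying (\ref{res}) there is $R$ such that $H\ge c\rho^{-2}-C1_{\{\rho\le R\}}$ on $\cH$.
\end{lemma}

\begin{proof}
Let $c_0$ be the constant of Theorem~\ref{th:5} and put $\lambda=c_0+C_1+2$. By (\ref{ims}), Lemma~\ref{l:comp} applies to
\[
Y_b=Y_0=\lambda+(\lambda1_{\{\rho<1\}}-c_0)\rho^{-2}.
\]
Theorem~\ref{th:5} gives $A_0\ge\lambda$, and hence $A_b\ge\lambda-Cb^\delta$. For $\psi\in\cQ_b\cap\cH$ supported in $\{1\le\rho\le e^{2l}\}$ this implies
\[
Q_b[\psi]\ge(c_0-Ce^{4l}b^\delta)\|\psi/\rho\|^2 .
\]
Rescale with $b=e^{-nl}$ and use $|W|\le C\rho^{-3}$. We find that $H\ge\frac12c_0\rho^{-2}$ on states supported in $\{e^{nl}\le\rho\le e^{(n+2)l}\}$, provided that $n\ge n_0(l)$.

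Take $\vartheta\in C_c^\infty(0,2)$ with $\sum_{n\in\mathbb Z}\vartheta(s-n)^2=1$, and put $\chi_n=\vartheta(l^{-1}\ln\rho-n)$. Apply the IMS formula with the functions $\chi_n$, $n\ge n_0$, and $(\sum_{n<n_0}\chi_n^2)^{1/2}$. The localization error is at most $Cl^{-2}\rho^{-2}$. The last function is supported in a set $\{\rho\le R\}$. There we use $H\ge-\Delta-C\ge c_1\rho^{-2}-C$, which follows from Hardy's inequality in $\R^6$. A large fixed $l$ gives the claim.
\end{proof}

For part (b) of Theorem~\ref{th:4} we use Mourre's theorem in the following form \cite{mourre,jmp}. Let $B$ be bounded and self-adjoint, and let $A$ be self-adjoint. Suppose that $B(s)=e^{isA}Be^{-isA}$ is $C^\infty$ in operator norm, and that $1_I(B)B'(0)1_I(B)\ge c1_I(B)$ for an open interval $I$. Then $\langle A\rangle^{-1}(B-z)^{-1}\langle A\rangle^{-1}$ extends norm continuously from the upper half-plane to $I$.

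\begin{proof}[Proof of Theorem~\ref{th:4}]
Lemma~\ref{l:ext} and (\ref{hyp}) imply $H\ge c\rho^{-2}$. This inequality is invariant under scaling. Using (\ref{ims}) and $|W_b|\le C\rho^{-2}$, we get
\begin{equation}\label{coer}
H_b\ge c\rho^{-2},\qquad \|(H_b+1)^{1/2}\psi\|\ge c\|\psi\|_{(b)}\quad(\psi\in\cQ_b\cap\cH).
\end{equation}
Since also $|W_b|\le Cb\rho^{-3}$, part (a) follows from Lemma~\ref{l:comp} with $Y_b=1+W_b$ and $Y_0=1$.

For (b) we first prove that
\begin{equation}\label{smooth}
\sup_{b>0}\|(b\partial_b)^kR_b\|<\infty\qquad(k=1,2,\dots).
\end{equation}
Fix $b$ and write $b'=e^sb$, $|s|\le1$. The ratio $u_{b'}/u_b$ is a positive smooth function of $(s,r/b)$, equal to $1$ for $|r|\ge3b$. Let $J_s$ be the product of these ratios over all pairs, and $J_s^\pi$ the product over $\alpha\notin\pi$. By (\ref{ims}), the form of $J_s(H_{b'}+1)J_s$ is
\[
\mathfrak q_s[\psi]=\sum_\pi\int(U_{b'}^\pi)^2\,\bigl|\nabla(J_s^\pi j_\pi\psi/U_b^\pi)\bigr|^2+\int(Z_{b'}+W_{b'}+1)J_s^2|\psi|^2 .
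\]
On the support of $j_\pi$ we have $J_s^\pi=1$ unless $\rho\le18b$. Hence $|\partial_s^k\nabla J_s^\pi|\le C_k/\rho$ there. We also have
\[
|\partial_s^kJ_s|+|\partial_s^kJ_s^\pi|\le C_k,\qquad|\partial_s^kU_{b'}^\pi|\le C_kU_b^\pi,\qquad|\partial_s^k(Z_{b'}+W_{b'})|\le C_k\rho^{-2}.
\]
So $\mathfrak q_s$ is a smooth family of maps from $\cQ_b\cap\cH$ to its dual, with derivatives bounded uniformly in $b$. By (\ref{coer}), $\mathfrak q_0^{-1}$ is uniformly bounded as well. Differentiating $R_{b'}=J_s\mathfrak q_s^{-1}J_s$ at $s=0$ proves (\ref{smooth}).

Taylor's formula, (\ref{smooth}) and part (a) give $\|b\partial_bR_b\|\le Cb^\delta/s+Cs$ for $0<s\le1$. Thus $\|b\partial_bR_b\|\to0$ as $b\to0$. By scaling,
\[
e^{s\cA}R_be^{-s\cA}=(e^{-2s}H_{e^{-s}b}+1)^{-1}=R_{e^{-s}b}\bigl(e^{-2s}+(1-e^{-2s})R_{e^{-s}b}\bigr)^{-1}.
\]
This expression is smooth in $s$, uniformly in $b$. Its derivative at $s=0$ is
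\[
2R_b(1-R_b)-b\partial_bR_b .
\]
For large $n_1$, Mourre's theorem therefore applies to the direct sums $B=\bigoplus_{n\ge n_1}R_{b_n}$ and $A=\bigoplus_{n\ge n_1}(-i\cA)$, with $I=(1/10,9/10)$. Its conclusion then holds for all summands, uniformly in $n$. By Stone's formula and the substitution $E\mapsto(1+E)^{-1}$, the assertion of (b) holds for any family of vectors that is bounded in the graph norm of $\cA$.

The spectral measure of $f$ is $(1+E)^2$ times that of $R_bf$. So it suffices to show that $\|\cA R_bf\|\le C\|\langle X\rangle f\|$. Use (\ref{coer}) and (\ref{loc}) with $\chi=\langle X\rangle/(1+\epsilon\langle X\rangle)$, and let $\epsilon\to0$. This gives $\|\langle X\rangle R_bf\|_{(b)}\le C\|\langle X\rangle f\|$. On the other hand $\rho\le C|X|$, so (\ref{comm}) with $\chi=\langle X\rangle$ gives $\|\langle X\rangle^{-1}\cA\psi\|\le C\|\psi\|_{(b)}$. Taking $\psi=\langle X\rangle R_bf$ completes the proof, since $\langle X\rangle^{-1}\cA\langle X\rangle-\cA$ is bounded.
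\end{proof}

\section{Hardy Inequality at Zero Range}\label{sec:5}

Semiboundedness of the zero-range form, which is known from \cite{goto}, would not suffice in Sec.~\ref{sec:4}. We needed a positive remainder that scales like the kinetic energy. This is where Fermi statistics enters.

\begin{theorem}\label{th:5}
There is $c_0>0$, depending only on $N$, such that $Q_0[\psi]\ge c_0\|\psi/\rho\|^2$ for all $\psi\in\cD\cap\cH$.
\end{theorem}

Multiply $\psi$ by a normalized $C_c^\infty$ function of the center of mass. Its kinetic energy can be made arbitrarily small, so it suffices to prove the inequality for the product on $\R^{3N}$. We again call the product $\psi$ and write $Q_0[\psi]=(\psi,-\Delta\psi)$. There is $d>0$ such that $\psi=0$ whenever three particles lie in a ball of radius $4d$.

Let $\xi_{ij}$ be the value of $4\pi|r_{ij}|\psi$ at $x_i=x_j$. It vanishes for equal spins. Regard $\psi$ as a vector $\Psi$ in fermionic Fock space, with annihilation operators $c_\pm$, and put
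\[
\Xi(x)=\lim_{y\to x}4\pi|x-y|\,c_-(y)c_+(x)\Psi .
\]
This is a smooth, compactly supported function of $x\in\R^3$ with values in the $(N-2)$-particle space. It satisfies $\|\Xi\|^2:=\int\|\Xi(x)\|^2dx=\sum_{i<j}\|\xi_{ij}\|^2$. Let $K=-\Delta$ on $\R^3$, let $p_t(z)=(4\pi t)^{-3/2}e^{-|z|^2/4t}$ and $p_t^x=p_t(\cdot-x)$. Define
\[
g_\epsilon=\int\frac{p_{2\epsilon}(z)}{4\pi|z|}\,dz=2\int_\epsilon^\infty\|p_t\|^2\,dt .
\]

The next lemma is a version of Tan's energy relation \cite{tan2}. Fix $i$ and the positions $Z$ of the other particles, which we assume distinct. Let $O_s$ be the complement in $\R^3$ of the balls of radius $s$ around these particles, and put
\begin{equation}\label{qi}
q_i(Z)=\lim_{s\to0}\Bigl(\int_{O_s}|\nabla_i\psi|^2dx_i-\sum_{j\ne i}\frac{|\xi_{ij}|^2}{4\pi s}\Bigr).
\end{equation}

\begin{lemma}\label{l:tan}
We have $Q_0[\psi]=\sum_i\int q_i\,dZ$. Moreover, as $\epsilon\to0$,
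\begin{gather}
\sum_i(\psi,K_ie^{-2\epsilon K_i}\psi)=2g_\epsilon\|\Xi\|^2+Q_0[\psi]+o(1),\label{t1}\\
\int\bigl(\Xi(x),c_-(p_\epsilon^x)c_+(p_\epsilon^x)\Psi\bigr)\,dx=g_\epsilon\|\Xi\|^2+o(1).\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Let $M(Z)$ be the sum of $U_0^\pi$ over the matchings of the frozen particles, restricted to a large ball. Then $M\in L^2$. Consider $\psi$ as a function of $z=x_i$. In the ball $|z-x_j|\le2d$ it equals $a_j(z)/(4\pi|z-x_j|)$, where $a_j(x_j)=\xi_{ij}$ and $\|a_j\|_{C^2}\le CM(Z)$. Here $a_j=0$ if another frozen particle lies within $4d$ of $x_j$. On $O_d$ the $C^2$ norm of $\psi$ is at most $CM(Z)$. All remainders below are therefore dominated by $CM(Z)^2$, and limits may be integrated in $Z$.

By Green's formula, the bracket in (\ref{qi}) equals $\int_{O_s}\bar\psi(-\Delta_i\psi)\,dx_i+O(s)$, because odd terms vanish on spheres. Integrate over those $Z$ whose mutual distances exceed $s$, and sum over $i$. The main terms add up to the integral of $\bar\psi(-\Delta\psi)$ over $\{\min|r_\alpha|>s\}$. Letting $s\to0$ gives the first claim.

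Let $G$ be $1/(4\pi|z|)$ times a smooth radial cutoff that equals $1$ near $0$ and is supported in $|z|\le d$. Then $KG=\delta_0+\beta$ with $\beta\in C_c^\infty$. Let $G_j,\beta_j$ be the translates to $x_j$, and write $\psi=\sum_j\xi_{ij}G_j+\phi$. The function $\phi$ is bounded and lies in $H^1$. Its mean over the sphere of radius $s$ around $x_j$ is $O(s)$. Green's formula shows that the limit (\ref{qi}) exists and equals
\[
q_i=\|\nabla\phi\|^2+\sum_j\Bigl(2\re\bar\xi_{ij}(\beta_j,\phi)+|\xi_{ij}|^2(\beta,G)\Bigr).
\]
Now expand $(\psi,Ke^{-2\epsilon K}\psi)$ using the same decomposition. We have $(e^{-2\epsilon K}\phi)(x_j)\to0$ and $(e^{-2\epsilon K}G)(0)=g_\epsilon+o(1)$. The $G_j$ with $\xi_{ij}\ne0$ have separated supports. The result is $g_\epsilon\sum_j|\xi_{ij}|^2+q_i+o(1)$, which gives (\ref{t1}).

For (\ref{t2}) freeze all particles except an opposite-spin pair $i,j$. With $y=(x_i+x_j)/2$ and $r=r_{ij}$,
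\[
p_\epsilon^x(x_i)\,p_\epsilon^x(x_j)=p_{\epsilon/2}(y-x)\,p_{2\epsilon}(r).
\]
On the support of $\xi_{ij}$ the frozen particles are at distance at least $4d$ from $x$. In a fixed neighborhood of $(y,r)=(x,0)$ we can therefore expand $4\pi|r|\psi$ by Taylor's formula. The constant term gives $g_\epsilon\xi_{ij}$. The linear terms vanish by parity, and the remainder contributes $O(\epsilon^{1/2})M(Z)$. The contribution from outside the neighborhood is exponentially small.
\end{proof}

We can now write the energy as a sum of squares.

\begin{lemma}\label{l:sos}
Let $\Theta_\pm(x,t)=c_\pm(Kp_t^x)\Psi\mp c_\mp^*(p_t^x)\Xi(x)$. Then
\begin{equation}\label{sos}
Q_0[\psi]=2\sum_\pm\int_0^\infty\!dt\int dx\,\Bigl(\|\Theta_\pm(x,t)\|^2+\|c_\mp(p_t^x)\Xi(x)\|^2\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Restrict the right side to $t\ge\epsilon$ and expand the squares. Since $2\int_\epsilon^\infty K^2e^{-2tK}dt=Ke^{-2\epsilon K}$, the terms quadratic in $\Psi$ give the left side of (\ref{t1}). The anticommutation relations give
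\[
\|c_\mp^*(p_t^x)\Xi(x)\|^2+\|c_\mp(p_t^x)\Xi(x)\|^2=\|p_t\|^2\|\Xi(x)\|^2 .
\]
So the terms quadratic in $\Xi$ give $2g_\epsilon\|\Xi\|^2$. The mixed terms have the integrand
\[
-4\re\bigl(\Xi,[c_-(p_t^x)c_+(Kp_t^x)+c_-(Kp_t^x)c_+(p_t^x)]\Psi\bigr)=4\,\partial_t\re\bigl(\Xi,c_-(p_t^x)c_+(p_t^x)\Psi\bigr).
\]
By (\ref{t2}), their integral is $-4g_\epsilon\|\Xi\|^2+o(1)$. The three multiples of $g_\epsilon$ cancel, and we let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{l:half}
$\int|p|\,\|\hat\Xi(p)\|^2dp\le CQ_0[\psi]$.
\end{lemma}

\begin{proof}
Denote the left side by $I$. It is finite because $\Xi$ is smooth and compactly supported. For an $L^2$ function $F(q)$ with values in the $(N-2)$-particle space, put $c^*[F]=\int\hat c_-^*(q)F(q)\,dq$. This is a bounded map, and
\begin{equation}\label{car}
\|c^*[F]\|^2=\int\|F(q)\|^2dq-\iint\bigl(\hat c_-(q')F(q),\hat c_-(q)F(q')\bigr)\,dq\,dq' .
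\end{equation}
The Fourier transform of $\Theta_+$ in $x$ is
\begin{equation}\label{hat}
\hat\Theta_+(k,t)=k^2e^{-tk^2}\hat c_+(k)\Psi-(2\pi)^{-3/2}c^*\bigl[e^{-tq^2}\hat\Xi(k+q)\bigr].
\end{equation}
We integrate it against a function of $t$ that removes the first term and makes the exchange term in (\ref{car}) oscillate.

For $\tau\in\R$ the function $z^{i\tau}(z-1)(z+1)^{-2}$ belongs to the Hardy space of the half-plane $\re z>0$. By the Paley--Wiener theorem it is the Laplace transform of some $\eta_\tau\in L^2(0,\infty)$, and $\|\eta_\tau\|^2\le Ce^{\pi|\tau|}$. Then
\[
\int_0^\infty|k|\,\eta_\tau(k^2t)\,e^{-tq^2}dt=m(k,q)\Bigl(\frac{|q|}{|k|}\Bigr)^{2i\tau},\qquad m(k,q)=\frac{|k|(q^2-k^2)}{(q^2+k^2)^2}.
\]
This vanishes at $q=k$. Multiply (\ref{hat}) by $|k|\eta_\tau(k^2t)$, whose $L^2(dt)$ norm is $\|\eta_\tau\|$, and integrate in $t$. The integral may be taken inside $c^*$ because $|q|^{-1}\hat\Xi(k+q)\in L^2(dq)$. The Cauchy--Schwarz inequality and (\ref{sos}) give
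\begin{equation}\label{tau}
\int dk\,\bigl\|c^*[m(k,q)|q|^{2i\tau}\hat\Xi(k+q)]\bigr\|^2\le Ce^{\pi|\tau|}Q_0[\psi].
\end{equation}

Average (\ref{tau}) over a centered Gaussian $\tau$ of variance $l^2$, and use (\ref{car}). Let $e_1$ be a unit vector. Since $m$ is homogeneous of degree $-1$, the direct term equals $\mu I$, where
\[
\mu=\int m(e_1-q,q)^2\,dq\in(0,\infty).
\]
This integral converges because $m(e_1-q,q)$ is bounded and $O(|q|^{-2})$. In the exchange term the average produces the factor $\exp(-2l^2\ln^2(|q|/|q'|))$. We bound the scalar product by half the sum of the squared norms and substitute $p=k+q$. Since $\int\hat c_-^*(q')\hat c_-(q')\,dq'\le N$, the modulus of the exchange term is at most $N\mu_lI$, where
\[
\mu_l=\sup_{s>0}\int m(e_1-q,q)^2\,e^{-2l^2\ln^2(|q|/s)}\,dq .
\]
The image of the measure $m(e_1-q,q)^2dq$ under $q\mapsto\ln|q|$ is finite and absolutely continuous. Hence $\mu_l\to0$ as $l\to\infty$. Fixing $l$ with $N\mu_l\le\mu/2$, we obtain $\mu I/2\le CQ_0[\psi]$.
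\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:5}]
Kato's inequality \cite{kato} states that $|x|^{-1}\le\frac\pi2\sqrt{-\Delta}$ on $L^2(\R^3)$. Applied in the position of the pair and combined with Lemma~\ref{l:half}, it gives
\begin{equation}\label{contact}
\sum_{i,j,k\ \rm distinct}\int\frac{|\xi_{ij}|^2}{|r_{jk}|}\le CQ_0[\psi].
\end{equation}
To pass from $\xi_{ij}$ to $\psi$, fix $i$ and $Z$ as in (\ref{qi}) and set
\[
F_i=\sum_{j\ne i}\Bigl(\frac1{|r_{ij}|}+\sum_{k\ne i,j}\frac1{|r_{ij}|+|r_{jk}|}\Bigr).
\]
Away from the frozen particles,
\[
-\Delta_iF_i=\sum_{j\ne i}\sum_{k\ne i,j}\frac{2|r_{jk}|}{|r_{ij}|(|r_{ij}|+|r_{jk}|)^3}\ge0 .
\]
On the sphere $|r_{ij}|=s$ the radial derivative satisfies $-\partial_sF_i/F_i=s^{-1}-B_{ij}+O(s)$, where $0\le B_{ij}\le C\sum_{k\ne i,j}|r_{jk}|^{-1}$. The integral of $|\psi|^2$ over this sphere is $|\xi_{ij}|^2/4\pi+O(s^2)$. Expand the inequality $\int_{O_s}|\nabla_i\psi-\psi\nabla_i\ln F_i|^2\ge0$, integrate by parts and let $s\to0$. This gives
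\[
\int\frac{-\Delta_iF_i}{F_i}\,|\psi|^2dx_i\le q_i+\frac1{4\pi}\sum_{j\ne i}B_{ij}|\xi_{ij}|^2 .
\]
By Lemma~\ref{l:tan} and (\ref{contact}),
\[
\int\sum_i\frac{-\Delta_iF_i}{F_i}\,|\psi|^2\le CQ_0[\psi].
\]

It remains to bound the weight from below. For almost every configuration all distances are distinct. Among the triples $(i,j,k)$ of distinct indices with $|r_{ij}|<|r_{jk}|$, choose one with the smallest $|r_{jk}|$. Then $|r_{jk}|\le C\rho$. Moreover, $x_j$ is the nearest neighbor of $x_i$, since a closer particle $x_n$ would make $(n,i,j)$ a better triple. Thus $F_i\le N^2/|r_{ij}|$, and
\[
\frac{-\Delta_iF_i}{F_i}\ge\frac{2|r_{jk}|}{N^2(|r_{ij}|+|r_{jk}|)^3}\ge\frac1{4N^2|r_{jk}|^2}\ge\frac c{\rho^2}.\qedhere
\]
\end{proof}

\end{document}
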